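\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of monodromy stability for unit-root $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an overconvergent $\mathbf{F}$-isocrystal over a local field of
characteristic $p$. The determinant of each step of its slope filtration defines
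a $p$-adic Galois character. Kramer-Miller proved that the ramification breaks of
this character grow at most exponentially, at a rate given by the slopes. He also
proved that they are eventually periodic affine functions of $p^k$ when $M$ is
irreducible with integer slopes. We give a short proof of both statements. We show
that the large poles which govern the ramification come from one orbit of one
semilinear operator, taken modulo a fixed power of $p$. Lang's theorem then
computes their orders. The proof does not need irreducibility, and it involves
only one gap between slopes.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The ramification breaks of a $p$-adic character of a $p$-adic field grow linearly,
by a theorem of Sen \cite{Sen}. Over a local field of characteristic $p$ they can
grow as fast as one likes. Characters that come from geometry are much more
regular. The basic example is the Igusa tower at a supersingular point, whose
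breaks are an affine function of $p^k$ (see \cite[\S 12.9]{KatzMazur}).
Wan conjectured a corresponding regularity for the genera in towers of curves of
geometric origin \cite[Conjecture 5.2]{Wan}.

Kramer-Miller \cite{KM} established a periodic form of this regularity for the
characters that arise from slope filtrations of overconvergent
$\mathbf{F}$-isocrystals. His argument rests on a detailed study of nested
solutions of Frobenius equations. The purpose of this article is to prove his
theorem without that study.

\subsection{Monodromy results}

\subsubsection{Local results}

Let $\K$ be a finite field of characteristic $p$, let $F=\K((T))$, and let $L$ be
a finite extension of $\Q_p$. Write $v$ for the valuation with $v(p)=1$, and
$G_F^t$ for the upper numbering filtration of the absolute Galois group $G_F$.
For a continuous character $\rho:G_F\to\OO_L^\times$ and a real number $k\geq 0$,
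put
\[
s_k(\rho)=\inf\{t\geq 0 : v(\rho(\gamma)-1)>k \text{ for all }\gamma\in G_F^t\}.
\]
This is the largest break of the finite extension cut out by $\rho$ modulo
$\{v>k\}$, or $0$ if that extension is tame. It is unchanged by unramified twists.

\begin{definition}\label{def:stable}
A sequence of real numbers $(w_j)$ is \emph{stable} if there is an integer
$h\geq1$, called a \emph{period}, with the following property: for each residue
class modulo $h$ there are constants $m,b$ such that $w_j=mp^j+b$ for all large
$j$ in the class. The character $\rho$ has
\begin{itemize}[itemsep=0pt]
\item \emph{finite monodromy} if the inertia group has finite image;
\item \emph{$r$-bounded monodromy} if $s_k(\rho)=O(p^{rk})$;
\item \emph{stable monodromy} if $j\mapsto s_{k+j}(\rho)$ is stable for every
$k\geq0$.
\end{itemize}
\end{definition}

Let $e$ and $\F_q$ be the ramification index and the residue field of $L$. Since
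$s_k(\rho)$ depends only on $\lfloor ek\rfloor$, one period serves for all $k$,
and we may take it divisible by $v(q)$. So these notions agree with those of
\cite[Definition 1.1]{KM}.

Now let $M$ be an overconvergent $\mathbf{F}$-isocrystal over $\Spec F$ with
coefficients in $L$. The associated convergent isocrystal has a slope filtration
$0=M_0\subset M_1\subset\dots\subset M_d$, with slopes $\alpha_1<\dots<\alpha_d$.
After enlarging $L$, each $\det M_i$ defines a character
$\rho_i:G_F\to\OO_L^\times$ up to unramified twist (see \S\ref{sec:isoc}).

\begin{theorem}\label{thm:main}
Let $1\leq i<d$, and put $\delta=\alpha_{i+1}-\alpha_i$ and $r=1/\delta$.
\begin{enumerate}[itemsep=0pt]
\item The character $\rho_i$ has $r$-bounded monodromy. If $\delta>1$, it has
finite monodromy.
\item If $\delta\geq1$, then $\rho_i$ has stable monodromy.
\end{enumerate}
The character $\rho_d$ has finite monodromy. In particular, if the slopes of $M$
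are integers, then every $\rho_i$ has stable monodromy.
\end{theorem}

This contains the main theorem of Kramer-Miller \cite[Theorem 1.2]{KM}, whose
second part assumes that $M$ is irreducible and that all its slopes are integers.

\subsubsection{Global results}

The consequence for towers of curves follows as in \cite[Theorem 1.5]{KM}. Let $U$
be a smooth geometrically connected curve over $\K$. Let $M$ be an overconvergent
$\mathbf{F}$-isocrystal on $U$ with $\Q_p$-coefficients, constant Newton polygon
and integer slopes. Let $\rho_i:\pi_1(U)\to\Z_p^\times$ be attached to $\det M_i$.
Write $g_k$ for the genus of a geometric component of the cover cut out by
$\rho_i$ modulo $p^k$.

\begin{corollary}\label{cor:genus}
There is an $h\geq1$ such that, for large $k$ in each residue class modulo $h$,
the genus $g_k$ is a polynomial in $p^k$ of degree at most two.
\end{corollary}

\subsection{The method and earlier work}

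Write $\deg_k x$ for the pole order of a Laurent series $x$ modulo $\{v>k\}$. The
breaks of $\rho_i$ are determined by the numbers $\deg_k a$ for one series $a$,
a reduced form of the logarithm of Frobenius. A contraction argument gives
$\deg_k a=O(p^{rk})$. Suppose that $\delta=1$. If the monodromy is infinite, the
breaks are at least $\theta p^k$ for some $\theta>0$, so smaller poles can be
ignored. Up to such poles we find linear equations
\[
a\approx g\zeta,\qquad \zeta\approx p\,\Phi\zeta,
\]
where $\zeta$ is a vector, $g$ is a linear form and $\Phi$ is Frobenius-semilinear.
It follows that $\deg_{k+j}a$ can be replaced by $\deg_k(g\Phi^j\zeta)$, with $k$
\emph{fixed}. At a fixed precision, Lang's theorem lets us expand the orbit in
$\Phi$-fixed vectors, and the pole orders can then be read off.

The last step is the main new point. It replaces the spaces of iterated Frobenius
solutions in \cite[\S 7]{KM}, together with the normal form of \cite[\S 8.2]{KM}
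that is needed to reach them. Because Lang's theorem is applied only at the end,
and only to series, the isocrystal is never pulled back to an extension of $F$.
We therefore need no base change theory for ramification. Maximal Frobenius
structures and Galois conjugates of $M$ are not needed either.

Several ideas are taken from earlier work. Logarithmic decay goes back to Dwork
and Sperber \cite{DS}, and its link with ramification to Kramer-Miller
\cite{KM0,KM}. The rings $R^{r,c}$ below are variants of those in \cite{KM}.
Proposition \ref{prop:decay} is the decay estimate of that paper, and the idea of
discarding nonlinear terms of small decay also comes from there. In the case
$\delta>1$ we integrate the connection of a tensor power, as in \cite{KM1}. The
exterior power reduction is due to Katz \cite{KatzSlope}, and the operator $\psi$
to Dwork. Sums $\sum x_\mu^{p^j}y_\mu$ like those in Lemma \ref{lem:orbit} are
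familiar from the theory of recurrences in characteristic $p$ \cite{Derksen}.
There is also a sequel \cite{KM2} to \cite{KM} on more general geometric
representations. We do not use it and have not had access to its text, so the
comparisons above refer to \cite{KM}.

The results that we quote in the proof of Theorem \ref{thm:main} are classical:
the slope filtration, the description of unit-root objects by Galois
representations (including Lang's theorem), and the conductor formula for
Artin--Schreier--Witt extensions.

\subsection{Outline}

Sections \ref{sec:conv} and \ref{sec:rings} contain notation and elementary
estimates. In \S\ref{sec:isoc} we reduce to a unit-root line, and in
\S\ref{sec:rankone} we express its breaks through pole orders. Section
\ref{sec:rec} treats linear Frobenius equations. In \S\ref{sec:growth} we bound
and linearize the equation of the unit-root line. The results are assembled in
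\S\ref{sec:main}.

\section{Conventions}\label{sec:conv}

Let $\pi$ be a uniformizer of $L$ and put $\Lambda=W(\K)\otimes_{\Z_p}\OO_L$. For
$x\in\Lambda$ let $v(x)=\sup\{j/e: x\in\pi^j\Lambda\}$, and extend $v$ to
$\Lambda[1/p]$. We write $\sigma$ for the $p$-power Frobenius on Witt vectors,
acting trivially on $\OO_L$. Let $\overline F$ be an algebraic closure of $F$.

Fix a $\Z_p$-basis $\mathcal B$ of $\OO_L$ consisting of the products of
$1,\pi,\dots,\pi^{e-1}$ with lifts of an $\F_p$-basis of $\F_q$. Then
\begin{equation}\label{eq:basis}
v\Big(\sum_{\beta\in\mathcal B}x_\beta\beta\Big)
=\min_\beta\big(v(x_\beta)+v(\beta)\big)\qquad (x_\beta\in W(\K)).
\end{equation}

We will often use that shifts, constant multiples and finite maxima of stable
sequences are stable. For maxima, note that one of any two functions $mp^j+b$
eventually dominates the other.

\section{Rings of Laurent series}\label{sec:rings}

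\subsection{Pole orders}

We index coefficients by the order of the pole, and put
\[
R=\Big\{x=\sum_{n\in\Z}x_nT^{-n}\ :\ x_n\in\Lambda,\ \ x_n\to0\text{ as }
n\to+\infty\Big\}.
\]
Extend $\sigma$ to $R$ by $\sigma(T)=T^p$, and define
$\psi(x)=\sum_n\sigma^{-1}(x_{pn})T^{-n}$. Then $\psi(x\,\sigma y)=\psi(x)\,y$, and
$1-\sigma\psi$ retains the terms whose exponent is prime to $p$.

For $x\in R[1/p]$ and $k\in\mathbb R$, let
\[
\deg_k x=\max\big(\{0\}\cup\{n: v(x_n)\leq k\}\big).
\]
For a vector or matrix we take the maximum over the entries. If $x,y\in R$, then
$\deg_kx=0$ for $k<0$, and
\begin{equation}\label{eq:deg}
\begin{gathered}
\deg_k(x+y)\leq\max(\deg_kx,\deg_ky),\qquad \deg_k(xy)\leq\deg_kx+\deg_ky,\\
\deg_k(px)=\deg_{k-1}x,\qquad \deg_k(\sigma x)=p\deg_kx,\qquad
\deg_k(\psi x)\leq p^{-1}\deg_kx.
\end{gathered}
\end{equation}

The overconvergent subring is $R^\dagger=\{x\in R:\deg_kx=O(k)\}$. It is dense in
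$R$ and is preserved by $\sigma$ and $\psi$. If $x\in R^\dagger$, then $px$ lies in
the closed subring $\{y:\deg_ky\leq c_0k\text{ for all }k\geq0\}$ for some $c_0$.
Summing power series in $px$ shows that the inverse and the logarithm of an element
of $1+p^2R^\dagger$ lie in $R^\dagger$.

Finally, we measure the size of the poles of $x$ by
\[
\tau(x)=\limsup_{k\to\infty}\,p^{-k}\deg_kx\in[0,\infty].
\]
By \eqref{eq:deg}, we have $\tau(x+y)\leq\max(\tau(x),\tau(y))$, and $\tau$ vanishes
on $R^\dagger$. Moreover, $\tau$ does not increase under $p\sigma$, $\psi$,
$\sigma\psi$, or multiplication by an element of $R^\dagger$.

\subsection{Logarithmic decay}

For $r>0$ and an integer $c\geq1$, put
\[
R^{r,c}=\{x\in R:\deg_kx\leq c(p^{rk}-1)\text{ for all }k\geq0\}.
\]
Equivalently, every nonzero coefficient of $x$ satisfies
$n\leq c(p^{r v(x_n)}-1)$.

\begin{lemma}\label{lem:rings}\leavevmode
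\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $R^{r,c}$ is a $p$-adically closed subring of $R$ that contains
$\Lambda[[T]]$.
\item If $x\in R^\dagger$, then $px$ and $T^cx$ lie in $R^{r,c}$ for all large $c$.
\item If $\varpi\in L$ and $v(\varpi)=1/r$, then
$\varpi T^{-c}\sigma(R^{r,c})\subset R^{r,c}$.
\item If $m\geq2$ and $z\in R^{r,c}\cap p^mR$, then
$\deg_k(\log(1+z)-z)\leq c'p^{r(k-m)}$, where $c'$ depends only on $p,r,c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $k\mapsto p^{rk}-1$ is increasing and superadditive for
$k\geq0$. For (ii), choose $c_0$ with $\deg_kx\leq c_0(k+1)$ for $k\geq0$. If
$c\geq c_0$, then $\deg_k(px)$ and $\deg_k(T^cx)$ are at most $c_0k$. This is at
most $c(p^{rk}-1)$ when $c$ is large. For (iii), note that $n\leq c(p^{rk}-1)$
implies $pn+c\leq c(p^{r(k+1/r)}-1)$. For (iv), apply \eqref{eq:deg} to $z/p^m$.
For $j\geq2$ this gives
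\[
\deg_k(z^j/j)\leq j\deg_{k+v(j)-m(j-1)}z\leq c\,j^{1+r}p^{-2r(j-2)}\cdot p^{r(k-m)},
\]
and $j^{1+r}p^{-2r(j-2)}$ is bounded in $j$.
\end{proof}

\section{$\mathbf{F}$-isocrystals and the unit-root line}\label{sec:isoc}

\subsection{Slope filtrations and characters}

Let $\partial=T\,d/dT$. An overconvergent $\mathbf{F}$-isocrystal over $\Spec F$
with coefficients in $L$ is a finite free $R^\dagger[1/p]$-module $M$ with two
operators. The first is a $\sigma$-semilinear map $\varphi$ with bijective
linearization. The second is an additive map $\nabla$ satisfying
\[
\nabla(xu)=\partial(x)u+x\nabla u,\qquad \nabla\varphi=p\,\varphi\nabla .
\]
Convergent $\mathbf{F}$-isocrystals are defined in the same way over $R[1/p]$.

Both base rings are finite products of fields, which $\sigma$ permutes cyclically.
In \cite{KM} one has $\F_q\subset\K$, and one works with a single factor and with
$\varphi^{v(q)}$. This is an equivalent description, since $M$ is recovered as the
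sum of the first $v(q)$ Frobenius pullbacks of that factor. The slopes, normalized
there by the $q$-adic valuation, and the Galois characters are the same as ours.

We use the following two facts.

\begin{enumerate}[label=(\Alph*)]
\item (See \cite[Theorem 2.4.2]{KatzSlope} and \cite[\S 4]{KedNotes}.) The
isocrystal $M\otimes R[1/p]$ has a filtration by subobjects $M_i$ whose graded
pieces are isoclinic, with increasing slopes $\alpha_i$. Enlarge $L$ so that
$\alpha_i=v(\varpi_i)$ with $\varpi_i\in L$. Then $M_i/M_{i-1}$ has a basis in
which the matrix of $\varphi/\varpi_i$ is invertible over $R$.

\item (See \cite[Proposition 4.1.1]{KatzModular}.) Embed $R$ in
$\widetilde R=W(\overline F)\otimes\OO_L$ by $T\mapsto[T]$. Consider a unit-root
object of rank one, with $\varphi u=\lambda u$ and $\lambda\in R^\times$. There is
an $x\in\widetilde R^\times$ with $x=\lambda\sigma(x)$, unique up to
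$\OO_L^\times$, and the associated character is $\rho(\gamma)=\gamma(x)/x$. This
correspondence also holds modulo powers of $p$. In particular, if
$\rho\equiv1\bmod p^2$, then $u$ can be chosen so that $\lambda\equiv1\bmod p^2$.
\end{enumerate}

The character $\rho_i$ is obtained by applying (B) to $\det M_i$, after dividing
$\varphi$ by a constant so that the slope is zero.

\subsection{Reduction to a unit-root line}\label{ss:setup}

Fix $i$ and put $\delta=\alpha_{i+1}-\alpha_i$. If $i=d$, put $\delta=2$ instead.
Let $r=1/\delta$ and choose $\varpi\in L$ with $v(\varpi)=\delta$, taking
$\varpi=p$ if $\delta=1$. Choose $\nu\geq1$ such that $\rho=\rho_i^\nu$ is trivial
modulo $p^2$.

For $t>s_2(\rho_i)$ and $\gamma\in G_F^t$ we have
$\rho_i(\gamma)\equiv1\bmod p^2$, and so
$v(\rho(\gamma)-1)=v(\rho_i(\gamma)-1)+v(\nu)$. It follows that
\begin{equation}\label{eq:power}
s_k(\rho_i)=\max\big(s_{k+v(\nu)}(\rho),\,s_2(\rho_i)\big)\qquad(k\geq2).
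\end{equation}
It is therefore enough to study $\rho$.

\begin{lemma}\label{lem:line}
There is an overconvergent $\mathbf{F}$-isocrystal $M'$, with a basis, that has the
following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item On column vectors, $\varphi$ acts as
$\left(\begin{smallmatrix}A&\varpi B\\ C&\varpi D\end{smallmatrix}\right)\sigma$.
Here $A$ is a scalar, $A,B,C,D$ have entries in $R^\dagger$, and
$A-1\equiv B\equiv C\equiv0\bmod p^2$.
\item $M'\otimes R[1/p]$ has a unit-root subobject of rank one with character
$\rho$. It is spanned by a vector
$u=\left(\begin{smallmatrix}1\\ \epsilon\end{smallmatrix}\right)$ with entries in
$R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M'=(\bigwedge^{\operatorname{rank}M_i}M)^{\otimes\nu}$, with $\varphi$
rescaled so that $(\det M_i)^{\otimes\nu}$ is unit-root with character $\rho$.
This line is the first step of the slope filtration of $M'$, and all other slopes
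are at least $\delta$. (If $i=d$ there are no others, and $B,C,D,\epsilon$ are
empty.)

By (A) and (B), there is a basis of $M'\otimes R[1/p]$ adapted to the filtration in
which the Frobenius matrix is block upper triangular, its first entry lies in
$1+p^2R$, and its other diagonal blocks have entries in $\varpi R$. Multiply the
successive groups of basis vectors by rapidly increasing powers of $p$. This puts
the blocks above the diagonal in $p^2\varpi R$.

Since $R^\dagger$ is dense in $R$, there is a basis of $M'$ itself that is congruent
to this one modulo $p^2\varpi$. Its Frobenius matrix is overconvergent and is
congruent to the previous matrix, which proves (i). The first vector of the old
basis has integral coordinates in the new one, and its first coordinate is a unit.
This proves (ii).
\end{proof}

Write $\varphi u=\lambda u$. In coordinates this says
\begin{equation}\label{eq:line}
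\lambda=A+\varpi B\,\sigma\epsilon,\qquad \lambda\epsilon=C+\varpi D\,\sigma\epsilon .
\end{equation}
In particular $\lambda\equiv1\bmod p^2$. We define
\begin{equation}\label{eq:a}
\ell=\log\lambda,\qquad a=\sum_{n>0,\ p\nmid n}a_nT^{-n},\qquad
a_n=\sum_{t\geq0}\sigma^{-t}(\ell_{np^t}).
\end{equation}
The notation of this subsection is kept in \S\ref{sec:rankone}, \S\ref{sec:growth}
and \S\ref{sec:main}.

\section{Ramification of the unit-root line}\label{sec:rankone}

We use the Schmid--Witt conductor formula in the following form.

\begin{theorem}[{Kosters--Wan \cite[Proposition 3.3]{KW}}]\label{thm:KW}
Let $y\in W(\overline F)$ satisfy
\[
\sigma y-y=b_0+\sum_{n>0,\ p\nmid n}b_n[T]^{-n},
\]
where $b_n\in W(\K)$ and $b_n\to0$. The largest upper break of the character
$\gamma\mapsto\gamma y-y$ modulo $p^N$ is
$\max\{np^{N-1-v(b_n)}:n>0,\ v(b_n)<N\}$. If this set is empty, the character is
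unramified modulo $p^N$.
\end{theorem}

\begin{proposition}\label{prop:breaks}
If $a=0$, then $\rho$ is unramified. In general,
\begin{equation}\label{eq:breaks}
s_k(\rho)=\max_{j\in\Z_{\geq0}}\,p^j\deg_{k-j}a .
\end{equation}
Moreover, for every integer $t_0\geq0$,
\begin{equation}\label{eq:tail}
\deg_k\Big(a-\sum_{0\leq t<t_0}(1-\sigma\psi)\psi^t\ell\Big)\leq p^{-t_0}\deg_k\ell .
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be as in (B). It is fixed by $\sigma$ modulo $p^2$, so after rescaling we
may assume that $x\equiv1\bmod p^2$. Then $y=\log x$ satisfies $y-\sigma y=\ell$
and $\gamma y-y=\log\rho(\gamma)$. Note that
$v(\log\rho(\gamma))=v(\rho(\gamma)-1)$.

Write $\ell=\ell^-+\ell_0+\ell^+$, separating the negative and positive powers of
$T$. We have $a=\sum_{t\geq0}(1-\sigma\psi)\psi^t\ell^-$, and hence
\[
\ell^--a=(\sigma-1)\sum_{t\geq1}\psi^t\ell^-,\qquad
\ell^+=(1-\sigma)\sum_{t\geq0}\sigma^t\ell^+ .
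\]
The first sum converges $p$-adically and the second $T$-adically. After changing
$y$ by an element of $R$, we may thus assume that $y-\sigma y=\ell_0+a$. Now apply
Theorem \ref{thm:KW} to each coordinate of $y$ in the basis $\mathcal B$. By
\eqref{eq:basis} we get
\[
s_k(\rho)=\max\big(\{0\}\cup\{np^{\lfloor k-v(a_n)\rfloor}:v(a_n)\leq k\}\big).
\]
This is \eqref{eq:breaks}, and the case $a=0$ follows from the same theorem.

The polar terms of the series in \eqref{eq:tail} are
$\sum_{t\geq t_0}\sigma^{-t}(\ell_{np^t})\,T^{-n}$ with $p\nmid n$. If such a
coefficient has valuation at most $k$, then $np^t\leq\deg_k\ell$ for some
$t\geq t_0$. This proves \eqref{eq:tail}.
\end{proof}

\section{Linear Frobenius equations}\label{sec:rec}

This section is independent of $M$. Let $H$ be a square matrix, $g$ a row vector
and $\zeta$ a column vector, all over $R$. Let $\Phi$ be the semilinear operator
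$H\sigma$.

\subsection{Orbits at fixed precision}

\begin{lemma}\label{lem:orbit}
For every fixed $k$, the sequence $j\mapsto\deg_k(g\Phi^j\zeta)$ is stable.
\end{lemma}

\begin{proof}
Expand everything in the basis $\mathcal B$. This enlarges $H$ and replaces $g$ by
finitely many linear forms. By \eqref{eq:basis}, our sequence is a finite maximum
of sequences of the same kind with $L=\Q_p$. So assume that $L=\Q_p$ and $k\geq0$,
and let $N=\lfloor k\rfloor+1$. Then $\deg_k$ is the pole order in
$R/p^N=W_N(\K)((T))$.

We first explain how to change the parameter. Every finite extension of $F$,
separable or not, has the form $\F((t))$ with $\F$ finite. Sending $X$ to $[t]$
gives an embedding
\[
\iota_t:W_N(\F)((X))\longrightarrow W_N(\overline F).
\]
It commutes with $\sigma$ if we put $\sigma(X)=X^p$. These embeddings have two
properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{Any finite subset of $W_N(\overline F)$ lies in the image of some
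$\iota_t$.} Indeed, the subset lies in $W_N(K)$ for some $K=\F((t))$. The images
attached to $t,t^{1/p},t^{1/p^2},\dots$ form an increasing chain of subrings of
$W_N(K^{\rm perf})$. Their union surjects onto
$W_N(K^{\rm perf})/p=K^{\rm perf}$. Since $p^N=0$, the union is the whole ring.

\item \emph{If $y$ has pole order $n\geq0$ in $X$, then $n\ord_Tt$ depends only on
$\iota_t(y)$.} Indeed, it is the least value of $\ord_Tw$ among the nonzero
$w\in\OO_{\overline F}$ with $[w]\iota_t(y)\in W_N(\OO_{\overline F})$. The element
$w=t^n$ has this property. If $n>0$, no element of smaller order has it, because
$[t^n]\iota_t(y)$ has nonzero reduction in $W_N(\overline\F_p)$.
\end{enumerate}

Now let $\Phi$ act on the module $V$ of column vectors over $W_N(\overline F)$. This
module has finite length, and $\sigma$ is an automorphism of $W_N(\overline F)$. By
Fitting's lemma, for some $j_0$ the image $\Phi^{j_0}V$ is a direct summand on
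which $\Phi$ is bijective. By Lang's theorem (see
\cite[Proposition 4.1.1]{KatzModular}), this summand has a basis of $\Phi$-fixed
vectors $w_\mu$. Write $\Phi^{j_0}\zeta=\sum_\mu x_\mu w_\mu$ and put
$y_\mu=gw_\mu$. Then
\[
g\Phi^{j_0+j}\zeta=\sum_\mu\sigma^j(x_\mu)\,y_\mu\qquad(j\geq0).
\]
By (a), we may regard all the $x_\mu$ and $y_\mu$ as elements of one ring
$W_N(\F)((X))$. By (b), it is enough to show that the pole order in $X$ of this sum
is stable.

Write $x_\mu=\sum_{n\geq n_0}x_{\mu,n}X^n$, and restrict $j$ to one residue class
modulo $[\F:\F_p]$. The sum becomes
\[
\sum_{n\geq n_0}X^{np^j}Y_n,\qquad Y_n=\sum_\mu\sigma^j(x_{\mu,n})\,y_\mu .
\]
The series $Y_n$ do not depend on $j$, and $\ord_XY_n\geq\min_\mu\ord_Xy_\mu$ for
all $n$. If they all vanish, so does the sum. Otherwise let $n$ be least with
$Y_n\neq0$. For large $j$ the sum has order exactly $np^j+\ord_XY_n$, so its pole
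order is $\max(0,-np^j-\ord_XY_n)$.
\end{proof}

\subsection{Approximate solutions}

\begin{proposition}\label{prop:linear}
Let $\theta>0$ and $y\in R$. Suppose that $g$ and $H$ have entries in $R^\dagger$,
and that
\[
\tau(y-g\zeta)<\theta,\qquad\tau(\zeta-p\,\Phi\zeta)<\theta .
\]
Then, for every sufficiently large real $k$, the sequence
$j\mapsto\max(\deg_{k+j}y,\ \theta p^{k+j})$ is stable.
\end{proposition}

\begin{proof}
Put $x=\zeta-p\,\Phi\zeta$. Take $k$ so large that, for all $k'\geq k$,
\[
\deg_{k'}(y-g\zeta)\leq\theta p^{k'},\qquad
\deg_{k'}g+\deg_{k'}H+\deg_{k'}x\leq\theta p^{k'}.
\]
Iterating $\zeta=x+p\,\Phi\zeta$ gives
\[
g\zeta=p^jg\Phi^j\zeta+\sum_{0\leq t<j}p^tg\Phi^tx .
\]
We have $\Phi^tx=H\sigma(H)\cdots\sigma^{t-1}(H)\,\sigma^t(x)$. For $t<j$ and
$k'=k+j-t$, the rules \eqref{eq:deg} therefore give
\[
\deg_{k+j}(p^tg\Phi^tx)\leq\deg_{k'}g+(1+\dots+p^{t-1})\deg_{k'}H+p^t\deg_{k'}x
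\leq\theta p^{k+j}.
\]
Hence $\deg_{k+j}(y-p^jg\Phi^j\zeta)\leq\theta p^{k+j}$, and so
\[
\max\big(\deg_{k+j}y,\ \theta p^{k+j}\big)
=\max\big(\deg_k(g\Phi^j\zeta),\ \theta p^{k+j}\big).
\]
The right side is stable by Lemma \ref{lem:orbit}.
\end{proof}

\section{Growth of the unit-root line}\label{sec:growth}

\subsection{Logarithmic decay}

\begin{proposition}\label{prop:decay}
For large $c$, the entries of $\epsilon$ and $\lambda$ lie in $R^{r,c}$. Moreover,
$\deg_k\ell$ and $\deg_ka$ are $O(p^{rk})$.
\end{proposition}

\begin{proof}
By \eqref{eq:line}, the vector $\epsilon$ is a fixed point of the map
\[
x\longmapsto A^{-1}\big(C+(D-xB)\,\varpi\sigma x\big).
\]
This map is a $p$-adic contraction on column vectors over $R$. By Lemma
\ref{lem:rings}(ii), we can choose $c$ so that $A$, $A^{-1}$, $B$, $C$ and $T^cD$
have entries in $R^{r,c}$. Since
\[
(D-xB)\,\varpi\sigma x=(T^cD-T^cxB)\cdot\varpi T^{-c}\sigma x,
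\]
parts (i) and (iii) of that lemma show that the map preserves the closed set of
vectors over $R^{r,c}$. Its unique fixed point therefore lies in this set. Then
$\lambda=A+B\,\varpi\sigma\epsilon$ lies in $R^{r,c}$ too. The bound for $\ell$
follows from Lemma \ref{lem:rings}(iv). The bound for $a$ follows from
\eqref{eq:tail} with $t_0=0$.
\end{proof}

\subsection{A slope gap greater than one}

This is the only step that uses the connection.

\begin{proposition}\label{prop:gap}
If $\delta>1$, then $a=0$.
\end{proposition}

\begin{proof}
Write $\nabla u=\omega u$. Comparing first coordinates shows that $\omega$ is an
$R^\dagger[1/p]$-linear combination of $1$ and the entries of $\epsilon$. Thus
$\deg_k\omega=O(p^{rk})$, which means that $v(\omega_n)\geq\delta\log_pn-O(1)$ for
$n>0$. Since $\delta>1$ and $v(n)\leq\log_pn$, the elements $b_n=\omega_n/n$ tend
to $0$ as $n\to\infty$.

Applying $\nabla\varphi=p\,\varphi\nabla$ to $u$ gives
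$\partial\ell=p\,\sigma\omega-\omega$. For $n>0$ this says that
$\ell_n=b_n-\sigma(b_{n/p})$, where the last term is omitted if $p\nmid n$. The sum
in \eqref{eq:a} now telescopes, and
$a_n=\lim_{t\to\infty}\sigma^{-t}(b_{np^t})=0$.
\end{proof}

\subsection{A slope gap equal to one}

\begin{proposition}\label{prop:linearize}
Suppose that $\delta=1$, and let $\theta>0$. There are a column vector $\zeta$ over
$R$, a row vector $g$ over $R^\dagger$ and a matrix $H$ over $R^\dagger$ such that
\[
\tau(a-g\zeta)<\theta,\qquad\tau(\zeta-pH\sigma\zeta)<\theta .
\]
\end{proposition}

\begin{proof}
Write $x\approx y$ if $\tau(x-y)<\theta$. This equivalence relation is compatible
with addition. It is preserved by $p\sigma$, $\psi$ and $\sigma\psi$, and by
multiplication by matrices over $R^\dagger$.

\medskip\noindent\emph{Step 1: linearizing \eqref{eq:line}.}
Recall that $r=1$ and $\varpi=p$. Fix $c$ as in the proof of Proposition
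\ref{prop:decay}, and let $m\geq2$. Write $\epsilon=\epsilon^\circ+\eta$, where
$\eta$ collects the terms whose coefficients are divisible by $p^m$. Both summands
have entries in $R^{1,c}$. The poles of $\epsilon^\circ$ have finite order, so its
entries also lie in $R^\dagger$. Put
\[
\zeta=p\,\sigma\eta,\qquad\lambda^\circ=A+pB\,\sigma\epsilon^\circ,\qquad
z=B\zeta/\lambda^\circ,\qquad E=(D-\epsilon^\circ B)/\lambda^\circ .
\]
Then $\lambda^\circ$ lies in $(1+p^2R^\dagger)\cap R^{1,c}$, and so does its
inverse. Hence $z\in R^{1,c}\cap p^mR$, and $E$ has entries in $R^\dagger$. The
equations \eqref{eq:line} become $\lambda=\lambda^\circ(1+z)$ and
\[
\eta=E\zeta-z\eta
+\big(C+pD\,\sigma\epsilon^\circ-\lambda^\circ\epsilon^\circ\big)/\lambda^\circ .
\]
The last term is overconvergent, and so is $\log\lambda^\circ$. Both $z$ and $\eta$
are divisible by $p^m$, so
\[
\deg_k(z\eta)\leq\deg_{k-m}z+\deg_{k-m}\eta\leq2c\,p^{k-m}.
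\]
Lemma \ref{lem:rings}(iv) gives $\tau(\log(1+z)-z)\leq c'p^{-m}$. The constants $c$
and $c'$ do not depend on $m$. We may therefore fix $m$ so large that
\begin{equation}\label{eq:lin}
\eta\approx E\zeta,\qquad\ell\approx z=(B/\lambda^\circ)\,\zeta .
\end{equation}
Applying $p\sigma$ to the first relation gives $\zeta\approx pH\sigma\zeta$, with
$H=\sigma(E)$.

\medskip\noindent\emph{Step 2: passing from $\ell$ to $a$.}
Let $\mathcal V$ be the additive group of all $x\in R$ such that $x\approx f\zeta$
for some row vector $f$ over $R^\dagger$. It contains $\ell$ by \eqref{eq:lin}.
Since $\zeta=p\,\sigma\eta$, we have
\[
\psi(f\zeta)=p\,\psi(f)\,\eta\approx p\,\psi(f)E\,\zeta,\qquad
\sigma\psi(f\zeta)=\sigma\psi(f)\,\zeta .
\]
So $\mathcal V$ is preserved by $\psi$ and by $\sigma\psi$. Now
$\tau(\ell)<\infty$ by Proposition \ref{prop:decay}. For large $t_0$, the estimate
\eqref{eq:tail} therefore gives $a\approx\sum_{t<t_0}(1-\sigma\psi)\psi^t\ell$.
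Hence $a\in\mathcal V$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Local results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $a=0$. By Proposition \ref{prop:gap}, this includes the cases
$\delta>1$ and $i=d$. Then $\rho=\rho_i^\nu$ is unramified, so $\rho_i$ has finite
monodromy. The breaks $s_k(\rho_i)$ are eventually constant, and all the assertions
hold.

Suppose now that $a\neq0$, so that $r\geq1$. By \eqref{eq:power} it is enough to
treat $\rho$. Proposition \ref{prop:decay} gives a constant $c_1$ with
$\deg_ka\leq c_1p^{rk}$ for all $k$. By \eqref{eq:breaks},
\[
s_k(\rho)\leq\max_{j\geq0}c_1p^{\,j+r(k-j)}=c_1p^{rk}.
\]
This proves the first part.

For the second part we may assume that $\delta=1$. Choose $k_0$ with
$\deg_{k_0}a\geq1$, and put $\theta=p^{-k_0-1}$. By \eqref{eq:breaks},
\begin{equation}\label{eq:lower}
s_k(\rho)\geq\theta p^k\qquad(k\geq k_0).
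\end{equation}
Stability of $j\mapsto s_{k+j}(\rho)$ depends only on $k$ modulo $\Z$, so we may
take $k$ large. By Propositions \ref{prop:linearize} and \ref{prop:linear}, the
sequence
\[
w_j=\max\big(\deg_{k+j}a,\ \theta p^{k+j}\big)
\]
is stable. Let $h$ be a period. From \eqref{eq:breaks} and \eqref{eq:lower} we get
$s_{k+j}(\rho)=\max(p\,s_{k+j-1}(\rho),w_j)$ for $j\geq1$. Therefore
\[
p^{-j}s_{k+j}(\rho)=\max\big(s_k(\rho),\ p^{-1}w_1,\ \dots,\ p^{-j}w_j\big).
\]
On each residue class modulo $h$, the sequence $p^{-t}w_t$ eventually has the form
$m+bp^{-t}$, so it is eventually monotone. Thus only a fixed number of initial
terms and the last $h$ terms can contribute to the maximum. Hence there is a
constant $c_2$ such that, for large $j$,
\[
s_{k+j}(\rho)=\max\big(c_2p^j,\ w_j,\ p\,w_{j-1},\ \dots,\ p^{h-1}w_{j-h+1}\big).
\]
This is a finite maximum of stable sequences, so it is stable.
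\end{proof}

\begin{remark}
If $\delta=1$ and $\rho_i$ has infinite monodromy, then \eqref{eq:lower} shows that
the leading coefficients $m$ in Definition \ref{def:stable} are positive. The
monodromy is always infinite when $M$ is irreducible and $i<d$. Otherwise
$\det M_i$ would be overconvergent by \cite{Tsuzuki}, and so would its inclusion in
the exterior power of $M$, by \cite{KedFF}. Then $M_i$ would descend to a subobject
of $M$.
\end{remark}

\subsection{Global results}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
Let $\Gamma\subset\Z_p^\times$ be the image of the geometric fundamental group, and
let $\Gamma_k$ be its reduction modulo $p^k$. If $\Gamma$ is finite, then $g_k$ is
eventually constant. Otherwise $\Gamma$ is open, and $|\Gamma_k|$ is a constant
multiple of $p^k$ for large $k$. The Riemann--Hurwitz and conductor-discriminant
formulas give
\[
2g_k-2=|\Gamma_k|(2g_0-2)+\sum_x\sum_\xi f_x(\xi).
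\]
Here $x$ runs over the geometric points at infinity, $\xi$ runs over the characters
of $\Gamma_k$, and $f_x(\xi)$ is the conductor exponent.

If the inertia group at $x$ has finite image, the inner sum is eventually a
constant multiple of $|\Gamma_k|$. Suppose that it has infinite image, and let
$\rho_{i,x}$ be the local character. For large $k$, each of the
$|\Gamma_k|-|\Gamma_{k-1}|$ characters that do not factor through $\Gamma_{k-1}$ has
$f_x(\xi)=1+s_{k-1}(\rho_{i,x})$. This sequence is stable by Theorem
\ref{thm:main}. So, for large $k$ in each class modulo a common period,
$g_k-g_{k-1}$ is a linear combination of $p^{2k}$ and $p^k$. Summing over $k$
proves the corollary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Derksen} H.~Derksen, \emph{A Skolem--Mahler--Lech theorem in positive
characteristic and finite automata}, Invent. Math. 168 (2007).

\bibitem{DS} B.~Dwork and S.~Sperber, \emph{Logarithmic decay and overconvergence
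of the unit root and associated zeta functions}, Ann. Sci. \'Ecole Norm. Sup. 24
(1991).

\bibitem{KatzModular} N.~Katz, \emph{$p$-adic properties of modular schemes and
modular forms}, Lecture Notes in Math. 350, Springer, 1973.

\bibitem{KatzSlope} N.~Katz, \emph{Slope filtration of $F$-crystals},
Ast\'erisque 63 (1979).

\bibitem{KatzMazur} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic
curves}, Ann. of Math. Studies 108, Princeton, 1985.

\bibitem{KedFF} K.~Kedlaya, \emph{Full faithfulness for overconvergent
$F$-isocrystals}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem{KedNotes} K.~Kedlaya, \emph{Notes on isocrystals}, arXiv:1606.01321.

\bibitem{KW} M.~Kosters and D.~Wan, \emph{Genus growth in $\Z_p$-towers of function
fields}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1703.05420.

\bibitem{KM0} J.~Kramer-Miller, \emph{The monodromy of $F$-isocrystals with
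log-decay}, arXiv:1612.01164.

\bibitem{KM} J.~Kramer-Miller, \emph{The monodromy of unit-root $F$-isocrystals
with geometric origin}, arXiv:1812.02803.

\bibitem{KM1} J.~Kramer-Miller, \emph{Log-decay $F$-isocrystals on higher
dimensional varieties}, arXiv:1902.04730.

\bibitem{KM2} J.~Kramer-Miller, \emph{Ramification of geometric $p$-adic
representations in positive characteristic}, preprint.

\bibitem{Sen} S.~Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent. Math.
17 (1972).

\bibitem{Tsuzuki} N.~Tsuzuki, \emph{Finite local monodromy of overconvergent
unit-root $F$-isocrystals on a curve}, Amer. J. Math. 120 (1998).

\bibitem{Wan} D.~Wan, \emph{Class numbers and $p$-ranks in $\Z_p^d$-towers},
J. Number Theory 203 (2019).

\end{thebibliography}
\end{document}
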